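# Complete low-temperature expansion of the thermodynamic functions of a dissipative cold atom in a non-Abelian gauge potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quantum thermodynamic functions (QTFs) of a harmonically trapped atom in a uniform $U(n)$ gauge potential, coupled to an oscillator bath through coordinates or through momenta. The determinant formulas proposed for this system depend on the potential only through its field strength, and we show that no such formula is exact. Starting from an exact representation, we prove that the free energy, entropy and specific heat have asymptotic expansions to all orders in powers of $T$ and $\ln T$. The gauge potential and the friction may be arbitrarily strong, and the ground state may be degenerate. The theorem holds for any finite-level system in a super-Ohmic bath with an expandable spectral density. For Ohmic friction, the gauge potential first enters the specific heat at order $T^3$ with coordinate coupling and at order $T^5$ with momentum coupling. Both coefficients are expressed exactly through one ground-state susceptibility.

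## 1. Introduction

Laser-dressed neutral atoms can be made to move as if they carried a charge in a matrix-valued gauge potential [1]. The tripod scheme, for example, produces a $U(2)$ potential acting on two dark states [2]. Because its components need not commute, even a uniform potential carries a magnetic field. When such an atom is immersed in a medium, one would like to know how this field and the friction together determine its thermodynamics.

For an ordinary magnetic field the problem is Gaussian, and the free energy follows from the determinant of the susceptibility [3–5]. Rajesh, Bandyopadhyay and Jayannavar [6], building on work of Guingarey and Avossevou described there, carried this formula over to non-Abelian fields. They obtained low-temperature series for coordinate and momentum coupling. Their derivation treats the field matrix as a constant of the motion. It does not commute with the Hamiltonian, however, and section 5 shows that the resulting formulas cannot be exact.

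The problem is in fact of spin-boson type [7, 8]. For the spin-boson model, Sassetti and Weiss [9] and Horner [10] related the leading specific heat to a static susceptibility. These arguments do not control the remainder, and [10] assumes that the susceptibilities exist. Rigorous series are known for the ground state, in powers of a small coupling constant [11, 12]. For boundary flows of conformal field theories, Kusuki [13] recently showed that the entropy has a finite limit and that the heat capacity tends to zero. We know of no expansion in temperature to all orders at arbitrary coupling outside exactly solvable cases.

In this work we prove such an expansion and identify its first non-Abelian term. The proof uses two established tools: infrared cutoffs with the pull-through formula [14, 15], and a flow equation in the cutoff [16]. The main step is to solve the flow order by order around a degenerate ground state, with no small coupling available.

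Section 2 treats coordinate coupling, states the theorem, and applies it to the Ohmic and Drude baths. Section 3 treats momentum coupling. The theorem is proved in section 4. Section 5 discusses the non-Abelian effects, and section 6 concludes.

## 2. Coordinate-coordinate coupling

We set $\hbar=k_B=1$, write $\beta=1/T$, and absorb the charge into the potential. The Hamiltonian is

$$
H_{cc}=\frac{(\vec p-\vec A)^2}{2m}+V+\frac{m\omega_0^2r^2}{2}+\sum_j\Big[\frac{p_j^2}{2m_j}+\frac{m_j\omega_j^2}{2}(\vec q_j-\vec r)^2\Big].\tag{1}
$$

Here $A_1,A_2,A_3$ and $V$ are constant Hermitian $n\times n$ matrices. The term $V$ allows for a Zeeman or geometric scalar potential, and it vanishes in [6]. The magnetic field is $\vec{\mathcal B}=-i\vec A\times\vec A$. The bath enters through

$$
\gamma(z)=\frac{iz}{m}\sum_j\frac{m_j\omega_j^2}{z^2-\omega_j^2},\qquad D(z)=\omega_0^2-z^2-iz\gamma(z).\tag{2}
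$$

In the continuum limit we assume that $\gamma(\omega)$ has an asymptotic expansion in powers of $\omega$ at zero, with $\omega\gamma(\omega)\to0$ and $\operatorname{Re}\gamma\simeq\gamma_s\omega^{s-1}$, $0<s<2$.

The free energy $F$ is that of the whole system minus that of the free bath. For a spinless atom it is [3]

$$
F_0=\text{const}-\frac3\pi\int_0^\infty n_B(\omega)\,\delta(\omega)\,d\omega,\qquad \delta=-\arg D(\omega+i0),\tag{3}
$$

where $n_B=(e^{\beta\omega}-1)^{-1}$. Its low-temperature expansion follows by integrating that of $\delta$ term by term.

### 2.1 Exact free energy

Let $H_0$ be (1) with $\vec A=V=0$, and let $\dot{\vec r}=i[H_0,\vec r]$. Then $H_{cc}=H_0-\vec A\cdot\dot{\vec r}+\vec A^2/2m+V$. We pass to the normal modes of $H_0$, as in [7], and remove their zero-point energy. This gives

$$
H=h+H_f+\sum_\alpha A_\alpha\phi_\alpha,\qquad \phi_\alpha=\int_0^\infty\!\sqrt{J(\omega)}\,\big[a_\alpha(\omega)+a_\alpha^\dagger(\omega)\big]d\omega,\tag{4}
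$$

where $H_f=\sum_\alpha\int\omega\,a_\alpha^\dagger a_\alpha\,d\omega$.

A mode of frequency $\omega$ and amplitude $\rho$ in $r_\alpha$ has amplitude $\omega\rho$ in $\dot r_\alpha$. It contributes $\pi\rho^2$ to the spectral weight of the position susceptibility $\alpha_0(z)=1/mD(z)$. Hence

$$
J(\omega)=\frac{\omega^2}{\pi}\operatorname{Im}\alpha_0(\omega),\qquad h=V+\kappa\vec A^2,\qquad \kappa=\int_0^\infty\frac{J}{\omega}\,d\omega=\frac1{2m}.\tag{5}
$$

The last equality is the sum rule $[r_\alpha,\dot r_\alpha]=i/m$.

Put $W=\operatorname{Tr}e^{-\beta H}/Z_f$, where $Z_f$ is the partition function of $H_f$. Then

$$
F=F_0-T\ln W,\qquad K(\tau)=\int_0^\infty J(\omega)\frac{e^{-\omega\tau}+e^{-\omega(\beta-\tau)}}{1-e^{-\beta\omega}}\,d\omega,\tag{6}
$$

where $K$ is the thermal correlation function of $\phi_\alpha$. Wick's theorem gives

$$
W=\sum_{k\ge0}\ \sum_{\text{pairings},\,\alpha}\ \int_{0<\tau_1<\dots<\tau_{2k}<\beta}\prod_{(i<j)}\delta_{\alpha_i\alpha_j}K(\tau_j-\tau_i)\ \operatorname{tr}\big[e^{-t_0h}A_{\alpha_1}e^{-t_1h}\cdots A_{\alpha_{2k}}e^{-t_{2k}h}\big].\tag{7}
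$$

The product runs over the pairs, and $t_0,\dots,t_{2k}$ are the lengths into which the $\tau_i$ cut $[0,\beta]$. The series converges absolutely and is continuous in $K\in L^1(0,\beta)$, so it also defines $W$ for a continuous bath.

### 2.2 Low-temperature expansion

We consider (4) for any $J\ge0$ that is continuous near zero, has $\kappa<\infty$, and satisfies

$$
J(\omega)\sim\sum_{l\ge1}J_l\,\omega^{\eta_l}\quad(\omega\to0),\qquad \int_\Lambda^\infty\frac{J}{\omega}\,d\omega=O(\Lambda^{-\theta})\quad(\Lambda\to\infty).\tag{8}
$$

Here $J_1>0$, $\theta>0$ and $1<\eta:=\eta_1<\eta_2<\dots\to\infty$. Let $\mathcal E$ be the set of all finite sums of the numbers $1$ and $\eta_l-1$, including $0$.

**Theorem.** Let $h$ and $A_\alpha$ be arbitrary Hermitian matrices, and assume (8). Then $E=\inf\operatorname{spec}H$ is an eigenvalue of finite multiplicity $d$. Denote its projector by $P$.

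(a) There are polynomials $\mathcal P_e$ such that, as $T\to0$,

$$
-T\ln W\ \sim\ E-T\ln d+\sum_{e\in\mathcal E,\ e>0}T^{1+e}\,\mathcal P_e(\ln T).\tag{9}
$$

The expansion holds to all orders and may be differentiated term by term any number of times.

(b) If $\eta>2$, the Van Vleck susceptibility

$$
\chi=\frac2d\sum_\alpha\operatorname{Tr}\Big[PA_\alpha\frac{1-P}{H-E}A_\alpha\Big]\tag{10}
$$

is finite. The terms of the sum in (9) with $e<\eta$ vanish, and the term with $e=\eta$ is

$$
-\chi\,J_1\,\Gamma(\eta+1)\,\zeta(\eta+1)\,T^{\eta+1}.\tag{11}
$$

For a nondegenerate two-level system, (11) has the form anticipated in [9, 10]. For the atom, (5) gives $\eta=s+2$ and $J_1=\gamma_s/\pi m\omega_0^4$, so both parts apply.

### 2.3 Different QTFs: Ohmic bath

For $\gamma(z)=\gamma$,

$$
J=\frac{\gamma\omega^3}{\pi m\,[(\omega_0^2-\omega^2)^2+\gamma^2\omega^2]}.
$$

Thus (8) holds, $\eta=3$, and $\mathcal E$ consists of the nonnegative integers. Also $\delta=\gamma\omega/\omega_0^2+\delta_3\omega^3+\dots$, with $\delta_3=\gamma(3\omega_0^2-\gamma^2)/3\omega_0^6$. Put $X=3\delta_3+\gamma\chi/m\omega_0^4$. For some integer $I$,

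$$
F=\text{const}-T\ln d-\frac{\pi\gamma}{2\omega_0^2}T^2-\frac{\pi^3}{15}XT^4+O(T^5|\ln T|^I),\tag{12}
$$

$$
\begin{aligned}
S&=\ln d+\frac{\pi\gamma}{\omega_0^2}T+\frac{4\pi^3}{15}XT^3+O(T^4|\ln T|^I),\\
C&=\frac{\pi\gamma}{\omega_0^2}T+\frac{4\pi^3}{5}XT^3+O(T^4|\ln T|^I).
\end{aligned}\tag{13}
$$

The linear specific heat is therefore independent of the gauge potential, however strong that potential is.

### 2.4 Drude model

For $\gamma(z)=\gamma\omega_D/(\omega_D-iz)$, the values of $\eta$ and $J_1$ and the set $\mathcal E$ are unchanged. Equations (12) and (13) hold with the Drude values of $d$ and $\chi$, and with

$$
\delta_3=\frac{\gamma}{\omega_0^4}\Big(1-\frac{\gamma}{\omega_D}\Big)-\frac{\gamma}{\omega_0^2\omega_D^2}-\frac{\gamma^3}{3\omega_0^6}.\tag{14}
$$

## 3. Momentum-momentum coupling scheme

### 3.1 The model and its free energy

The second Hamiltonian of [6] is

$$
H_{mm}=\frac{(\vec p-\vec A)^2}{2m}+V+\frac{m\omega_0^2r^2}{2}+\sum_j\Big[\frac{(\vec p_j-g_j(\vec p-\vec A))^2}{2m_j}+\frac{m_j\omega_j^2q_j^2}{2}\Big].\tag{15}
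$$

The potential enters only through $\vec p-\vec A$. Hence $H_{mm}=H_0-\vec A\cdot\dot{\vec r}+\vec A^2/2m_r+V$, where $1/m_r=1/m+\sum_jg_j^2/m_j$ is assumed finite. Since $[r_\alpha,\dot r_\alpha]=i/m_r$, equations (4)–(7) hold with $\kappa=1/2m_r$.

Eliminating the bath from the equations of motion of $H_0$ gives $\dot r=w(z)p$, where

$$
w=\frac1m+\sum_j\frac{g_j^2z^2}{m_j(z^2-\omega_j^2)}.
$$

So $\alpha_0^{-1}=m\omega_0^2-z^2/w$. Define the friction of this scheme by $m\omega_0^2w=\omega_0^2-iz\gamma(z)$, and define $D$ as in (2). Then

$$
\alpha_0=\frac{1}{m\omega_0^2}\Big(1+\frac{z^2}{D}\Big),\qquad J=\frac{\omega^4}{\pi m\omega_0^2}\operatorname{Im}\frac1D.\tag{16}
$$

The normal frequencies are the zeros of $D$ and the bath frequencies are its poles, so (3) also holds.

### 3.2 Low-temperature expansion

Now $\eta=s+4$ and $J_1=\gamma_s/\pi m\omega_0^6$. The Drude bath satisfies (8), and the theorem gives

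$$
F=F_0+E-T\ln d-\frac{8\pi^5\gamma\chi}{63\,m\omega_0^6}T^6+O(T^7|\ln T|^I).\tag{17}
$$

The first gauge-dependent term in $C$ is $80\pi^5\gamma\chi T^5/21m\omega_0^6$. For the same low-frequency friction, momentum coupling thus delays the non-Abelian effect by two powers of $T$.

## 4. Derivation of the expansion

We remove the bosons below a frequency $\sigma$ and show that this opens a gap of order $\sigma$. We then expand the low-energy data of the cutoff model in $\sigma$. Finally we restore the removed bosons, choosing $\sigma$ of order $T\ln\beta$. In this section $C$ denotes constants independent of $\sigma$ and $\beta$, and $a^2=\sum_\alpha\|A_\alpha\|^2$.

### 4.1 Preliminary estimates

**Lemma 1.** Let $K$ be the kernel of a bath, and let $\delta K$ and $\delta h$ be complex perturbations. The term of order $k$ in $\delta K$ of $W[K+\delta K,h]$ is bounded by $W[K,h]\,(a^2\beta\|\delta K\|_1)^k/k!$. Moreover,

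$$
|W[K+\delta K,h+\delta h]|\le W[K,h]\,e^{\beta\|\delta h\|+a^2\beta\|\delta K\|_1}.
$$

*Proof.* Suppose first that the bath has finitely many modes. The term of order $k$ is the $k$th term of (7) with $K,h,\operatorname{tr}$ replaced by $\delta K,H,\operatorname{Tr}/Z_f$. Hölder's inequality bounds each trace by $W\prod\|A_{\alpha_i}\|$, and summing over pairings gives the first claim. Insertions of $\delta h$ are bounded in the same way. The general case follows by continuity in $K$. ∎

The part of the interaction due to frequencies in a set $\mathcal S$ obeys

$$
\Big|\sum_\alpha\langle\psi,A_\alpha\phi^{\mathcal S}_\alpha\psi\rangle\Big|\le2a\Big(\int_{\mathcal S}\frac J\omega\Big)^{1/2}\|\psi\|\,\|H_f^{1/2}\psi\|.\tag{18}
$$

This defines $H$ as a form sum, also for the strictly Ohmic bath.

Let $H_\sigma$ be the restriction of this form to states with no bosons below $\sigma$, and put $L_\sigma=H_\sigma-E\ge0$. Split $K=K_<+K_>$ at $\omega=\sigma$. Then $\|K_<\|_1=2\kappa_\sigma$, where $\kappa_\sigma=\int_0^\sigma J/\omega=O(\sigma^\eta)$.

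We also need a discretization $H^\varepsilon$ of $H_\sigma$. Switch off the coupling above $\Lambda=\varepsilon^{-2/\theta}$, and round the frequencies in $[\sigma,\Lambda]$ up to the grid $\sigma(1+\varepsilon)^j$. Only $\mathcal M\le C\varepsilon^{-1}\ln(\Lambda/\sigma)$ modes remain coupled. The others are free and cost energy at least $\sigma$. By (8) and (18),

$$
\|K^\varepsilon-K_>\|_1\le C\varepsilon,\qquad \pm(H^\varepsilon-H_\sigma)\le C\varepsilon(H_f+1).\tag{19}
$$

### 4.2 The gap

**Lemma 2.** $E$ is an eigenvalue of finite multiplicity $d$. For small $\sigma$, the spectrum of $L_\sigma$ in $[0,\sigma/2]$ consists of exactly $d$ eigenvalues, all $O(\sigma^\eta)$. Their projector $P_\sigma$ converges in norm to $P$.

*Proof.* The spectrum of $H^\varepsilon$ is discrete below its infimum plus $\sigma$. By (19) and norm-resolvent convergence, the same holds for $H_\sigma$. Completing the square in the modes below $\sigma$ gives

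$$
H\ge H_\sigma\otimes1-a^2\kappa_\sigma.\tag{20}
$$

So $L_\sigma$ has an eigenvalue below $a^2\kappa_\sigma$.

Let $L_\sigma\psi=e\psi$ with $\|\psi\|=1$ and $e\le\sigma/2$. We include the case $\sigma=0$. Commuting $a_\alpha(\omega)$ through the Hamiltonian gives the pull-through formula

$$
a_\alpha(\omega)\psi=-\sqrt{J(\omega)}\,(L_\sigma-e+\omega)^{-1}A_\alpha\psi,\qquad \omega>\sigma.\tag{21}
$$

The resolvent here is bounded by $2/\omega$. Since $\int J/\omega^2<\infty$, the mean boson number is bounded uniformly. The mean number outside $[\omega_1,\omega_2]$ is uniformly small when $\omega_1$ is small and $\omega_2$ is large.

For $\sigma\le\omega_1$, the function $a_\alpha(\omega)\psi/\sqrt J$ is uniformly Lipschitz on $[\omega_1,\omega_2]$. Partition this interval finely, and consider the finitely many modes obtained by restricting $\sqrt J$ to the pieces. The mean number of bosons outside these modes is as small as we wish. Together with the bound on the total number, this shows that any sequence of such $\psi$ with $\sigma\to0$ is precompact. Its limit points are ground states of $H$, because the form is lower semicontinuous.

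It follows that $1\le d<\infty$. It also follows that $L_\sigma$ has at most $d$ eigenvalues in $[0,\sigma/2]$ for small $\sigma$.

Conversely, let $\Psi$ be a normalized ground state of $H$, and let $\Psi_0$ be its component with no bosons below $\sigma$. By (21), $\|\Psi-\Psi_0\|^2=O(\sigma^{\eta-1})$. By (20), $\langle\Psi_0,L_\sigma\Psi_0\rangle\le a^2\kappa_\sigma$. The min-max principle now gives $d$ eigenvalues of size $O(\sigma^\eta)$. Precompactness and equality of the ranks give $P_\sigma\to P$. ∎

### 4.3 Flow in the cutoff

Fix a small $\sigma_0$ such that $\|P_\sigma-\Pi\|\le1/2$ for $\sigma\le\sigma_0$, where $\Pi=P_{\sigma_0}$. Put $R_\sigma(x)=(L_\sigma+x)^{-1}$ and $A_0=1$. For indices $\alpha_i\in\{0,1,2,3\}$, define the $d\times d$ matrices

$$
G_\sigma(x_0,\dots,x_k)=\Pi R_\sigma(x_0)A_{\alpha_1}R_\sigma(x_1)\cdots A_{\alpha_k}R_\sigma(x_k)\Pi.\tag{22}
$$

Lower the cutoff by $\Delta\sigma$ and expand in the coupling to the new shell of modes. For $\operatorname{Re}x_i>0$ this expansion converges by (18). The shell is empty in the range of $\Pi$, so odd orders vanish. Orders four and higher are $O(\Delta\sigma^2)$. At second order one boson is emitted and reabsorbed, which gives the exact equation

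$$
-\partial_\sigma G_\sigma=J(\sigma)\sum_{\alpha=1}^3\sum_{0\le i\le j\le k}G_\sigma(x_0,\dots,x_i,x_i+\sigma,\dots,x_j+\sigma,x_j,\dots,x_k).\tag{23}
$$

On the right, an extra $A_\alpha$ stands between $x_i$ and $x_i+\sigma$, and another between $x_j+\sigma$ and $x_j$. By analytic continuation, (23) holds for $\operatorname{Re}x_i>-\sigma/2$ away from the small eigenvalues.

Now rescale by setting $\hat R(y)=\sigma R_\sigma(\sigma y)$ and $\hat G_\sigma(y)=\sigma^{k+1}G_\sigma(\sigma y)$. Let $\mathbb D=\{\operatorname{Re}y>-1/2\}$ and $U=\mathbb D\setminus\{0\}$. By Lemma 2, the poles of $\hat R$ in $\mathbb D$ are within $O(\sigma^{\eta-1})$ of zero. So $\hat G_\sigma$ is bounded on compact subsets of $U^{k+1}$ as $\sigma\to0$. Equation (23) becomes

$$
(\sigma\partial_\sigma-k-1-y\cdot\partial_y)\hat G_\sigma=\Sigma_\sigma.\tag{24}
$$

The source $\Sigma_\sigma$ is $-J(\sigma)/\sigma$ times a finite sum of functions $\hat G_\sigma$ with arguments $y_i$ and $y_i+1$.

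We say that a family has an *expansion to order $N$* if it is a finite sum of terms $\sigma^e(\ln\sigma)^if_{ei}(y)$ plus a remainder. Here $e\in\mathcal E$, $e<N$, and the $f_{ei}$ are holomorphic. The remainder must be $O(\sigma^{N''})$ for every $N''<N$, locally uniformly in $y$.

**Lemma 3.** Every $\hat G_\sigma$ has an expansion to every order on $U^{k+1}$.

*Proof.* Boundedness gives order $0$. Suppose that all the $\hat G_\sigma$ have expansions to order $N$. By (8), the sources then have expansions to order $N'=N+\eta-1$. We show that each $\hat G_\sigma$ does too.

First we remove the poles. For an integer $M\ge1$, set

$$
(Z_Mf)(y)=\frac1{2\pi i}\oint\frac{w^Mf(w)}{w-y}\,dw,\tag{25}
$$

where the contour lies in $\mathbb D$ and encloses $y$ and the disc $|w|\le1/8$. The result is holomorphic on $\mathbb D$, and $Z_M$ preserves expansions. Residues and an integration by parts give

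$$
Z_M\hat R=y^M\hat R-(-L_\sigma/\sigma)^MP_\sigma\hat R,\qquad Z_M\,y\partial_y=(y\partial_y-M)Z_M.
$$

Choose $M$ with $M(\eta-1)\ge N'$. Apply $Z_M$ in every variable to $\hat G_\sigma$ and to $\Sigma_\sigma$, and call the results $\Phi_\sigma$ and $\Xi_\sigma$. Then $\Phi_\sigma=\prod_iy_i^M\,\hat G_\sigma+O(\sigma^{N'})$, so it suffices to expand $\Phi_\sigma$. This family is locally bounded on $\mathbb D^{k+1}$ for $\sigma\le\sigma_0$, and

$$
(\sigma\partial_\sigma-\nu-y\cdot\partial_y)\Phi_\sigma=\Xi_\sigma,\qquad \nu=(k+1)(1-M).\tag{26}
$$

Consider the homogeneous Taylor polynomials $\Phi^{(l)}$ of degree $l$ with $\nu+l<N'$. Each solves the Euler equation $(\sigma\partial_\sigma-\nu-l)\Phi^{(l)}=\Xi^{(l)}$.

A source term $\sigma^e(\ln\sigma)^i$ produces terms with the same power of $\sigma$, and one more logarithm if $e=\nu+l$. The remainder of the source can be integrated from $\sigma=0$ and keeps its order. The homogeneous solution is proportional to $\sigma^{\nu+l}$. It is absent when $\nu+l<0$, because $\Phi_\sigma$ is bounded. Otherwise its exponent is a nonnegative integer and lies in $\mathcal E$. So $\Phi^{(l)}$ has an expansion to order $N'$.

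Let the superscript $>$ denote what remains after these polynomials are subtracted. Integrating (26) along its characteristics gives

$$
\Phi^>_\sigma(y)=t_0^{\nu}\,\Phi^>_{\sigma_0}(t_0y)-\int_{t_0}^1t^{\nu}\,\Xi^>_{\sigma/t}(ty)\,\frac{dt}{t},\qquad t_0=\sigma/\sigma_0.\tag{27}
$$

For any holomorphic $f$ on $\mathbb D^{k+1}$ we have $t^\nu f^>(ty)=O(t^{N'})$, locally uniformly and with a constant controlled by a local bound on $f$. The first term of (27) is therefore $O(\sigma^{N'})$.

A term of $\Xi$ with exponent $e<N'$ contributes

$$
\sigma^e\int_{t_0}^1t^{\nu-e}(\ln\sigma-\ln t)^if^>(ty)\,\frac{dt}{t}.
$$

Extending this integral down to $t=0$ costs $O(\sigma^{N'}|\ln\sigma|^i)$ and leaves $\sigma^e$ times a polynomial in $\ln\sigma$. The remainder of $\Xi$ contributes $O(\sigma^{N''})$ for each $N''<N'$. This completes the induction. ∎

**Corollary.** Let $\mathcal O$ be a product of matrices $A_\alpha$, projectors $P_\sigma$ and resolvents $\hat R(y_i)$. Then $\operatorname{Tr}P_\sigma\mathcal O$ has an expansion to every order.

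*Proof.* The map $P_\sigma\Pi$ is a bijection from the range of $\Pi$ to the range of $P_\sigma$. Therefore

$$
\operatorname{Tr}P_\sigma\mathcal O=\operatorname{tr}\big[(\Pi P_\sigma\Pi)^{-1}\,\Pi P_\sigma\mathcal OP_\sigma\Pi\big].\tag{28}
$$

Since $P_\sigma=\oint\hat R(w)\,dw/2\pi i$ over a small fixed circle, both matrices in (28) are contour integrals of functions $\hat G_\sigma$. The matrix $\Pi P_\sigma\Pi$ has an invertible limit, so its inverse is expanded by a Neumann series. ∎

### 4.4 Proof of part (a)

Put $Y=e^{\beta E}W$ and $u=\beta\sigma$. Fix a target order $b>\eta$, set $\varepsilon=T^{b+2}$, and restrict $u$ to the window

$$
c_b\ln\beta\le u\le4c_b\ln\beta.
$$

The constant $c_b$ is chosen below. Note that $\mathcal M\le\beta^{b+3}$ for large $\beta$.

*Step 1: the modes above $\sigma$ are frozen.* Let $L^\varepsilon=H^\varepsilon-E$, restricted to the coupled modes. By (19) and Lemma 2, it has $d$ eigenvalues of size $O(\sigma^\eta)$, and the rest of its spectrum lies above $\sigma/3$. Let $Q^\varepsilon$ project on that rest.

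Let $\hat N$ be the boson number. The Hamiltonian $L^\varepsilon-\sigma\hat N/2$ has frequencies at least $\omega/2$. The pull-through formula therefore bounds $\langle\hat N\rangle$ in its ground state by a constant, so $L^\varepsilon\ge\sigma\hat N/2-C\sigma$. With $t=2\ln\mathcal M/\sigma$, we obtain

$$
\operatorname{Tr}Q^\varepsilon e^{-\beta L^\varepsilon}\le e^{-(\beta-t)\sigma/3}\,n\,e^{C\sigma t}(1-e^{-t\sigma/2})^{-\mathcal M}\le C\mathcal M^Ce^{-u/3}.\tag{29}
$$

Also $Z_f=1+O(\mathcal Me^{-u})$ for these modes. We choose $c_b$ so large that $t\le\beta$ and that both errors, as well as $e^{-u/4}$, are $O(T^b)$.

*Step 2: the modes below $\sigma$ are a small perturbation.* We have $\beta\|K_<\|_1=O(u\sigma^{\eta-1})$ and $\beta\|K_>-K^\varepsilon\|_1=O(T^{b+1})$. Lemma 1 gives $Y=\sum_{k\le k_0}Y_k+O(T^b)$ for a fixed $k_0$. Here $Y_k$ is the $k$th term of (7) with $K_<$ and $L^\varepsilon$ in place of $K$ and $h$.

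Insert $1=(1-Q^\varepsilon)+Q^\varepsilon$ in every time interval. The term containing only factors $Q^\varepsilon$ is $O(T^b)$, by Hölder's inequality and (29). Every other term contains a factor of rank $d$.

*Step 3: contour representation.* Use (6) for each kernel $K_<$, with frequency $\sigma w_l$ for the $l$th pair. Each choice of the two exponentials in the numerators multiplies the integrand by $\prod_ie^{-\sigma t_i\Omega_i}$, where each $\Omega_i\in[0,k]$ is a sum of some of the $w_l$. The time integral is then a convolution. Laplace inversion writes $Y_k$, up to $O(T^b)$, as a finite sum of terms

$$
\int_{[0,1]^k}\prod_l\frac{J(\sigma w_l)\,dw_l}{\sigma(1-e^{-uw_l})}\int\frac{dz}{2\pi i}\,e^{uz}\,\mathcal T(z+\Omega_0,\dots,z+\Omega_{2k}).\tag{30}
$$

Here $\mathcal T$ is the trace of the product of scaled resolvents and matrices $A_\alpha$, with the term containing only $Q^\varepsilon$ deleted.

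Let the contour run along $\operatorname{Im}z=\pm1$ and cross the real axis at $z=1/u$. On its horizontal parts $\mathcal T=O(1)$, so the portion with $\operatorname{Re}z<-1/4$ can be dropped at a cost $O(e^{-u/4})$.

On the remaining contour, $|e^{uz}|\le e$ and the scaled resolvents are $O(u)$. By (19), replacing $L^\varepsilon$ and its projectors by $L_\sigma$ and its projectors costs $O(\varepsilon\beta u^C)=O(T^b)$. We make this replacement and then move the crossing point to $z=1$.

All arguments of $\mathcal T$ now lie in a fixed compact subset of $U$. We can insert the expansions given by the corollary and by (8). Their remainders at order $N$ are amplified by at most $Ce^u\le C\beta^{4c_b}$. For $N>b+4c_b+1$ we conclude that, uniformly in the window,

$$
Y=\sum_{e\in\mathcal E,\ e<N}\ \sum_{i\le I}c_{ei}(u)\,\sigma^e(\ln\sigma)^i+O(T^b).\tag{31}
$$

*Step 4: elimination of $u$.* Put $x=\ln\beta$. On the interval $j\le x\le j+2$ use the fixed value $u=2c_bj$, so that $\sigma=ue^{-x}$. By (31), $Y$ differs there by $O(e^{-bj})$ from a linear combination $f_j$ of the functions $x^ie^{-ex}$. These functions span a finite-dimensional, translation-invariant space that does not depend on $j$.

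On the overlap $[j+1,j+2]$ we have $f_{j+1}-f_j=O(e^{-bj})$. By equivalence of norms, the coefficient of $x^ie^{-ex}$ in this difference is $O(j^Ie^{(e-b)j})$.

For $e<b$, the coefficients of $f_j$ therefore converge, with errors of the same order. For $e\ge b$, they are $O(j^{I+1}e^{(e-b)j})$. Thus $Y$ equals a fixed combination of the terms with $e<b$, up to $O(x^{2I+1}e^{-bx})$.

Since $b$ is arbitrary, $Y$ has a complete expansion. Steps 1 and 2 show that $Y\to d$. Taking the logarithm gives (9).

*Step 5: derivatives.* Continue $\beta$ to a complex value $\beta'=\rho\beta$ with $|\beta'-\beta|\le1$, and rescale the times in (7) back to $[0,\beta]$. Then $h$ becomes $\rho h$, and the kernel becomes

$$
\rho^2\int J(\omega)\sum_{j\in\mathbb Z}e^{-\rho\omega|\tau+j\beta|}\,d\omega.
$$

This differs from $K$ by $O(\kappa|\rho-1|)$ in $L^1$. By Lemma 1, $Y$ is holomorphic and uniformly bounded on these discs, so all its $\beta$-derivatives are bounded.

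The remainder $R$ after a sufficiently long partial sum is $O(\beta^{-b})$, with $b$ as large as we wish, and it has bounded derivatives. Landau's inequality on unit intervals, $\|R'\|\le C(\|R\|+\|R\|^{1/2}\|R''\|^{1/2})$, applied repeatedly, makes any given derivative of $R$ smaller than any given power of $T$. This justifies termwise differentiation. ∎

### 4.5 Proof of part (b)

Let $Q_\sigma=1-P_\sigma$, and define

$$
\Delta_\sigma(x)=\sum_\alpha\operatorname{Tr}P_\sigma A_\alpha Q_\sigma R_\sigma(x)A_\alpha=\int_{\sigma/2}^\infty\frac{d\mu_\sigma(\lambda)}{\lambda+x},\tag{32}
$$

where $\mu_\sigma$ is a positive spectral measure.

*Finiteness of $\chi$.* For $|x_i|\ge\sigma/16$ and $\operatorname{Re}x_i\ge-\sigma/8$, equation (23) gives $G_\sigma-G_{\sigma/2}=O(\sigma^{\eta-1}\sigma^{-k-1})$. Through (28), this implies

$$
\Delta_\sigma(x)-\Delta_{\sigma/2}(x)=O(\sigma^{\eta-2})
$$

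for real $x\ge\sigma/8$ and on the circle $|x|=\sigma/8$. By the maximum principle, the bound holds for all $x\ge0$.

Since $\eta>2$, the functions $\Delta_\sigma$ converge uniformly on $x\ge0$ along every dyadic sequence. For $x>0$, Lemma 2 and (18) identify the limit as $\sum_\alpha\operatorname{Tr}PA_\alpha(1-P)(H-E+x)^{-1}A_\alpha$. Monotone convergence as $x\downarrow0$ shows that $\chi<\infty$ and that $2\Delta_\sigma(0)\to d\chi$.

*The coefficient.* The terms $Y_k$ with $k\ge2$ are $O(u^2\sigma^{2\eta-2})=o(T^\eta)$. We evaluate $Y_0$ and $Y_1$ with $L_\sigma$, as Step 3 allows. Up to $o(T^\eta)$,

$$
Y_0=d-\beta\operatorname{Tr}P_\sigma L_\sigma,
$$

$$
Y_1=\beta\kappa_\sigma\sum_\alpha\operatorname{Tr}(P_\sigma A_\alpha)^2+\beta\int_0^\beta\!d\tau\,K_<(\tau)\int e^{-\lambda\tau}d\mu_\sigma(\lambda).
$$

In $Y_1$ we replaced $P_\sigma e^{-tL_\sigma}$ by $P_\sigma$, which costs $O(\beta^2\sigma^{2\eta})$. Now write

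$$
K_<(\tau)=\int_0^\sigma J\,\big[e^{-\omega\tau}+2n_B\cosh\omega\tau\big]d\omega.
$$

The first term contributes $\beta\int_0^\sigma J(\omega)\Delta_\sigma(\omega)d\omega$, up to a relative error $e^{-u/2}$.

In the second term, split the frequencies at $\sigma/\sqrt u$. Below this value, $\int_0^\beta e^{-\lambda\tau}\cosh\omega\tau\,d\tau=\lambda^{-1}(1+O(1/u))$ uniformly in $\lambda\ge\sigma/2$. Above it, $n_B$ times this integral is at most $C(e^{-\beta\omega/2}+e^{-u/4})/\lambda$. Since $\beta\omega\ge\sqrt u\to\infty$ there, these frequencies contribute $o(T^\eta)$. Hence

$$
Y=d+\beta B(\sigma)+d\chi J_1\Gamma(\eta+1)\zeta(\eta+1)T^\eta+o(T^\eta).\tag{33}
$$

The function $B$ collects the remaining terms. It depends on $\sigma$ alone and tends to zero with $\sigma$.

It remains to show that $B$ is negligible. Apply (33) at the same temperature with cutoffs $\sigma$ and $\sigma/2$, both in the window. This gives $B(\sigma)-B(\sigma/2)=o((\sigma/|\ln\sigma|)^{\eta+1})$. Summing over dyadic scales gives the same bound for $B(\sigma)$, that is, $\beta B=o(T^\eta)$. Comparing (33) with (9) proves (b). ∎

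## 5. Influence of non-Abelian dynamics

**Sign of the first correction.** Clearly $\chi\ge0$. Suppose $\chi=0$. Then each $A_\alpha$ maps ground states to ground states, and (21) becomes

$$
a_\alpha(\omega)\Psi=-\frac{\sqrt J}{\omega}A_\alpha\Psi.
$$

Apply this twice. Since annihilation operators commute, $[A_\alpha,A_{\alpha'}]\Psi=0$. For $n=2$, a nonzero commutator of Hermitian matrices is invertible. So $\chi>0$ for every $U(2)$ potential with $\vec{\mathcal B}\ne0$, and the field raises the specific heat at sufficiently low temperature.

**Residual entropy.** Take $V=0$ and a traceless $U(2)$ potential. Spin time reversal sends $A_\alpha$ to $-A_\alpha$. Complex conjugation combined with $(-1)^{\hat N}$ sends $\phi_\alpha$ to $-\phi_\alpha$. Their product is an antiunitary symmetry of $H$ with square $-1$, so $d$ is even. Thus $S(0)=\ln d\ge\ln2$ at every friction.

**The field strength does not determine the free energy.** It is known that inequivalent non-Abelian potentials can share the same field [17]. Take $V=0$ and $\vec A=(k_1\hat\sigma_x,k_2\hat\sigma_y,0)$, with Pauli matrices $\hat\sigma$, so that $\mathcal B_z=2k_1k_2\hat\sigma_z$. Then

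$$
H=\sum_\alpha\int\omega\,b_\alpha^\dagger b_\alpha\,d\omega,\qquad b_\alpha=a_\alpha+\frac{\sqrt J}{\omega}A_\alpha.
$$

If $E=0$, a ground state is annihilated by all the $b_\alpha$, and the argument above gives $[A_1,A_2]\Psi=0$. So $E>0$ whenever $k_1k_2\neq0$.

On the other hand, consider the trial state with $\hat\sigma_x=1$, the $x$-modes in the coherent state annihilated by $b_1$, and the other modes empty. It gives $E\le\kappa k_2^2$. At fixed $k_1k_2$, therefore, $E$ takes arbitrarily small positive values as $k_2\to0$.

Since $F-F_0\to E$ as $T\to0$, no expression in $\vec{\mathcal B}$ alone can equal $F$. This applies in particular to the determinant formulas of [6], in both coupling schemes.

**Magnetic moment.** The diamagnetism asserted in [6] does hold in the exact model. Replace $\vec A$ by $\lambda\vec A$, so that the field scales as $\lambda^2$. In (7) this multiplies both $K$ and $\kappa$ by $\lambda^2$. Using $\int_0^\beta K=2\kappa$, we find

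$$
-\frac{\partial F}{\partial\lambda^2}=-\frac12\sum_\alpha\int_0^\beta K(\tau)\Big[\langle A_\alpha^2\rangle-\langle A_\alpha(\tau)A_\alpha\rangle\Big]d\tau\le0.\tag{34}
$$

The sign follows from $K\ge0$ and Hölder's inequality. It holds for every $n$, $V$, bath and temperature.

## 6. Conclusions

We have shown that the QTFs of a trapped, dissipative atom in a uniform non-Abelian potential have complete low-temperature expansions, for either coupling scheme and at any strength of the potential or the friction. Apart from the ground-state energy and the residual entropy, the potential first appears in $F$ at order $T^{s+3}$ for coordinate coupling and $T^{s+5}$ for momentum coupling. In both cases the coefficient is fixed by the susceptibility (10).

The expansions are asymptotic at fixed parameters, and we do not claim uniformity near a level crossing of the ground state. We have not evaluated $\chi$ in closed form or determined which of the permitted higher logarithmic terms are nonzero. The untrapped atom with Ohmic friction has $\eta=1$ and lies outside the theorem.
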